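# A short proof of the Dai–Duan–Zhang classification, without growth assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Duan and Zhang classified the solutions of two conformally invariant systems of mixed order, one in $\mathbb R^3$ and one in $\mathbb R^4$. We give a single elementary proof of both theorems. It needs no asymptotic expansion of the solutions and no Hardy–Littlewood–Sobolev inequality. It also shows that the auxiliary growth and integrability hypotheses in those theorems are unnecessary.

## 1. Introduction

Let $p>0$. We consider the systems

$$(-\Delta)^{1/2}u=v^4,\qquad -\Delta v=e^{pw},\qquad (-\Delta)^{3/2}w=u^3\qquad\text{in }\mathbb R^3,\tag{S3}$$

$$(-\Delta)^{1/2}u=e^{pw},\qquad -\Delta v=u^2,\qquad \Delta^2w=v^4\qquad\text{in }\mathbb R^4.\tag{S4}$$

The operator $L_s=(-\Delta)^{s/2}$ has symbol $|\xi|^s$. We write $z\in\mathcal L_s$ if $\int |z|(1+|x|)^{-n-s}dx<\infty$.

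*Classical solution* has the same meaning as in [DDZ]. We require $u\in C^{1,\epsilon}_{\rm loc}\cap\mathcal L_1$ and $v\in C^2$. In $\mathbb R^4$ we require $w\in C^4$. In $\mathbb R^3$ we require $w\in C^{3,\epsilon}_{\rm loc}$ with $w\in\mathcal L_1$ or $\Delta w\in\mathcal L_1$, and $L_3w$ means $-\Delta L_1w$ or $L_1(-\Delta w)$ respectively.

**Theorem 1.** *Let $(u,v,w)$ be a classical solution of (S3) with $\int u^3<\infty$, or of (S4) with $\int v^4<\infty$. Suppose that $u,v\ge0$ and that $w=o(|x|^2)$ at infinity. Then there are $\mu>0$ and $x_0$ such that, with*
$$\omega(x)=\frac{2\mu}{1+\mu^2|x-x_0|^2},$$
*the solution is*
$$u=\Big(\frac5p\Big)^{1/3}\omega,\qquad v=\Big(\frac5p\Big)^{1/12}\omega^{1/2},\qquad e^{pw}=\frac34\Big(\frac5p\Big)^{1/12}\omega^{5/2}\qquad\text{for (S3)},$$
$$u=\sqrt2\Big(\frac{15}p\Big)^{1/8}\omega^{3/2},\qquad v=\Big(\frac{15}p\Big)^{1/4}\omega,\qquad e^{pw}=\frac3{\sqrt2}\Big(\frac{15}p\Big)^{1/8}\omega^{5/2}\qquad\text{for (S4)}.$$
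*Consequently, in the two cases respectively,*
$$\int u^3=\frac{10\pi^2}p,\qquad \int v^4=\Big(\frac5p\Big)^{1/3}\frac{4\pi^2}\mu,\qquad \int e^{pw}=\Big(\frac5p\Big)^{1/12}\frac{4\sqrt2\,\pi}{\mu^{1/2}},$$
$$\int v^4=\frac{40\pi^2}p,\qquad \int u^2=\Big(\frac{15}p\Big)^{1/4}\frac{8\pi^2}\mu,\qquad \int e^{pw}=\Big(\frac{15}p\Big)^{1/8}\frac{16\pi^2}{\mu^{3/2}}.$$

Both cases reduce to the following result, in which all unknowns transform in the same way under inversions.

**Theorem 2.** *Let $n,k\ge1$, let $a_1,\dots,a_k\in(0,n/2)$, let $c_0,\dots,c_k>0$, and let $b\in\mathbb R$. Let $U_0,\dots,U_k$ be positive continuous functions on $\mathbb R^n$ such that $m:=c_0\int U_k^n<\infty$ and*
$$U_i^{a_i}(x)=c_i\int_{\mathbb R^n}\frac{U_{i-1}^{\,n-a_i}(y)}{|x-y|^{2a_i}}\,dy\qquad(1\le i\le k),\tag{1}$$
$$\log U_0(x)=c_0\int_{\mathbb R^n}\log\frac{|y|}{|x-y|}\,U_k^n(y)\,dy+b.\tag{2}$$
*Then $m=2$, and all the $U_i$ are constant multiples of one function $(r^2+|x-x_0|^2)^{-1}$ with $r>0$.*

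The integral in (2) converges absolutely and is continuous in $x$, because $U_k^n$ is continuous and integrable.

### Previous results

Dai, Duan and Zhang [DDZ, Theorems 1.1 and 1.3] proved the classification in Theorem 1 under additional hypotheses:

- For (S3), they assume $u=O(|x|^K)$ for some $K$.
- For (S4), they assume that $u$ or $v$ is $O(|x|^K)$, or that $\int e^{\Lambda pw}<\infty$ for some $\Lambda>0$.

Related two-component systems were treated earlier by Yu [Y], Dai and Qin [DQ], Guo and Peng [GP], and Huang and Niu [HN]. The recent paper of Chen, Dai and Huang [CDH] on a Hartree-type variant follows the scheme of [DDZ] and retains the polynomial growth hypothesis. I know of no other proof of the theorems of [DDZ].

Some constants printed in the arXiv version of [DDZ] are miscalculated, and Theorem 1 gives the corrected values. In $\mathbb R^3$, the printed $v$ and $e^{pw}$ carry different powers of $p$, although $-\Delta v=e^{pw}$. In $\mathbb R^4$, the printed functions give $v^4=(30/p)\omega^4$ but $\Delta^2w=(15/p)\omega^4$.

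### What is new

The additional hypotheses are removed, and both systems become cases of Theorem 2. The proof still uses moving spheres, but most of the analysis in [DDZ] is no longer needed.

| Task | In [DDZ] | Here |
|---|---|---|
| Integral equations | Green functions, maximum principles and Liouville theorems, equation by equation | One cutoff identity for all six equations |
| Behaviour at infinity | Asymptotics of $u,v,w$, using an $\exp L+L\log L$ inequality and, in $\mathbb R^4$, biharmonic and elliptic estimates | Nothing if $m\le2$; Jensen's inequality to exclude $m>2$ |
| Moving spheres | Two directions in each dimension, with chains of Hardy–Littlewood–Sobolev estimates | One lemma, with one sup-norm estimate |
| Identifying the solution | Two quoted calculus lemmas | The formula for a variance |

Beyond basic real analysis, we use only standard formulas for $L_s$: its kernel, its fundamental solution, and its action on the explicit solutions.

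Several ideas are borrowed. Moving spheres and their integral form come from [LZ, L, CLO]. Their use to determine the total mass follows [Y, DQ, DDZ]. Estimate (8) below is an integral analogue of the maximum principle on sets of small measure in [BN]. The use of Jensen's inequality is that of Brezis and Merle [BM]. Modifying a fundamental solution to obtain a mean value formula is classical; see [S] for the fractional case. Our last step proves a case of the calculus lemma of Li and Zhu [LZ]; see [FL] for a version for measures.

Throughout, $B_R$ is the open ball of radius $R$ about the origin.

## 2. From the differential systems to the integral system

In this section $n\in\{3,4\}$ and $s\in\{1,2,n\}$. Fix a smooth, radial, nonincreasing function $\chi$ equal to $1$ on $B_1$ and to $0$ outside $B_2$.

### The weak form

Each of the six equations has the form $L_sz=F$, with $z$ and $F$ continuous and with $z\in\mathcal L_s$ when $s$ is odd. Each holds weakly:
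$$\int z\,L_s\varphi=\int F\varphi\qquad(\varphi\in C_c^\infty).\tag{3}$$
For even $s$ this is integration by parts. For $s=1$ it follows from the symmetry of the kernel of $L_1$. Combining the two gives (3) for $s=3$ when $w\in\mathcal L_1$.

If $s=3$ and $\Delta w\in\mathcal L_1$, we first get $\int F\varphi=-\int\eta\,\Delta w$, where $\eta=L_1\varphi$ satisfies $|D^j\eta|\le C_j(1+|x|)^{-4-j}$. Replace $\eta$ by $\chi(\cdot/R)\eta$, integrate by parts, and let $R\to\infty$. Since $|w\,\Delta(\chi(\cdot/R)\eta)|\le C(1+|x|)^{-4}$ uniformly in $R\ge1$, dominated convergence gives (3).

### A representation lemma

The fundamental solution of $L_s$ is $\Phi_s=\gamma_s|x|^{s-n}$ for $s<n$, and $\Phi_n=-\gamma_n\log|x|$. The constants $\gamma_s$ are positive and depend also on $n$.

**Lemma 3.** *Let $z$ and $F$ be continuous and satisfy (3), with $z\in\mathcal L_s$ if $s$ is odd.*

*(a) If $s<n$, $F\ge0$, and $\int|z|^q(1+|y|)^{-2}dy<\infty$ for some $q\ge1$, then $z=\Phi_s*F$.*

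*(b) If $s=n$, $F\in L^1$, and $z=o(|x|^2)$, then $z-N$ is affine, where*
$$N(x)=\gamma_n\int\log\frac{|y|}{|x-y|}\,F(y)\,dy.$$

*Proof.* Put $\psi=\chi\Phi_s$. Then $L_s\psi=\delta_0-\rho$, where $\rho=L_s((1-\chi)\Phi_s)$ is smooth. For $|x|>2$, the value $\rho(x)$ is zero if $s$ is even, and is a constant multiple of $\int|x-y|^{-n-s}\psi(y)\,dy$ if $s$ is odd. Hence $\rho$ and all its derivatives are $O((1+|x|)^{-n-s})$.

Set $\psi_R=R^{s-n}\psi(\cdot/R)$ and $\rho_R=R^{-n}\rho(\cdot/R)$, so that $L_s\psi_R=\delta_0-\rho_R$. Take $\varphi=\psi_R*\zeta$ in (3), with $\zeta\in C_c^\infty$ arbitrary. Fubini's theorem gives the identity of continuous functions
$$z=\psi_R*F+\rho_R*z.\tag{4}$$

(a) As $R\to\infty$, the function $\psi_R=\chi(\cdot/R)\Phi_s$ increases to $\Phi_s$. By Hölder's inequality and the bound $|\rho(y)|\le C|y|^{-2}$,
$$|\rho_R*z(x)|^q\le\|\rho\|_1^{q-1}\big(|\rho_R|*|z|^q\big)(x)\le CR^{2-n}\int\frac{|z(y)|^q}{|x-y|^2}\,dy\longrightarrow0.$$
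Now apply monotone convergence in (4).

(b) The function
$$H_R=\Phi_n-\psi_R=\big((1-\chi)\Phi_n\big)(\cdot/R)-\gamma_n\log R$$
is smooth, has bounded gradient, and satisfies $|D^2H_R|\le CR^{-2}$. By (4),
$$(z-N)(x)=\rho_R*z(x)-\int\big(H_R(x-y)-\Phi_n(y)\big)F(y)\,dy.$$
Thus $z-N\in C^2$, and
$$|D^2(z-N)(x)|\le\int|D^2\rho(y)|\,\frac{|z(x-Ry)|}{R^2}\,dy+\frac{C\|F\|_1}{R^2}.$$
Fix $x$ and let $R\to\infty$. The integrand tends to zero and is dominated by $C_x(1+|y|)^{2-2n}\in L^1$. Hence $D^2(z-N)=0$. ∎

### Application to (S3) and (S4)

Put
$$(f,g,a,q)=(v,u,\tfrac12,4)\ \text{ for (S3)},\qquad (f,g,a,q)=(u,v,\tfrac32,2)\ \text{ for (S4)}.$$
Then $n-a=5/2$ and $aq=n-1$, and both systems read
$$L_{n-2a}f=e^{pw},\qquad L_{n-2}\,g=f^q,\qquad L_nw=g^n\in L^1.$$

Since $g\in L^n$, Lemma 3(a) gives
$$g=\gamma_{n-2}\,|x|^{-2}*f^q.$$
In particular $\int f^q|y|^{-2}dy<\infty$, so Lemma 3(a) also gives
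$$f=\gamma_{n-2a}\,|x|^{-2a}*e^{pw}.$$
It follows that $f>0$ and $g>0$.

By Lemma 3(b), $w=N+\ell\cdot x+\text{const}$ for some vector $\ell$. The inequality $|x-y|/|y|\le(1+|x|)(1+1/|y|)$ gives $N(x)\ge-C\log(2+|x|)$. If $\ell\ne0$, then $e^{pw}$ grows exponentially in a cone, which makes $f(0)$ infinite. So $\ell=0$.

Therefore the functions
$$U_0=e^{2pw/5},\qquad U_1=f^{1/a},\qquad U_2=g\tag{5}$$
satisfy the hypotheses of Theorem 2, with $k=2$, $a_1=a$ and $a_2=1$.

## 3. The moving-sphere lemma

We now work in the setting of Theorem 2. For $\lambda>0$ and $x\ne0$, write
$$x^*=\frac{\lambda^2x}{|x|^2},\qquad U_{i,\lambda}(x)=\frac{\lambda^2}{|x|^2}\,U_i(x^*).$$
We allow one extra term in (2), so that the same lemma handles both $m\le2$ and $m>2$.

**Lemma 4.** *Let $\beta\ge0$. Assume the hypotheses of Theorem 2, except that $U_0(0)$ may vanish and that (2) holds for $x\ne0$ with $\beta\log|x|$ added to its right side. Suppose that*
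$$\kappa:=2-m+2\beta\ge0.$$
*Then $\kappa=0$, and there is $\lambda>0$ such that $U_{i,\lambda}=U_i$ on $\mathbb R^n\setminus\{0\}$ for every $i$.*

*Proof.* **Step 1: comparison identities.** We have $dy^*=(\lambda/|y|)^{2n}dy$ and $|x^*-y^*|=\lambda^2|x-y|/(|x||y|)$. Put
$$T=T(x,y)=\frac{|x|}\lambda|x^*-y|=\frac{|y|}\lambda|x-y^*|.$$
Then $T^2-|x-y|^2=\lambda^{-2}(\lambda^2-|x|^2)(\lambda^2-|y|^2)$. For $x,y\in B_\lambda\setminus\{0\}$ we have $|x-y|<T\le2\lambda$.

Split the integral in (1) at $|y|=\lambda$ and invert the outer part. This gives
$$U_i^{a_i}(x)=c_i\int_{B_\lambda}\Big(\frac{U_{i-1}^{\,n-a_i}(y)}{|x-y|^{2a_i}}+\frac{U_{i-1,\lambda}^{\,n-a_i}(y)}{T^{2a_i}}\Big)dy.$$
Evaluating at $x^*$ shows that $U_{i,\lambda}^{a_i}(x)$ is the same expression with $|x-y|$ and $T$ interchanged. Hence
$$\big(U_{i,\lambda}^{a_i}-U_i^{a_i}\big)(x)=c_i\int_{B_\lambda}\Big(\frac1{|x-y|^{2a_i}}-\frac1{T^{2a_i}}\Big)\big(U_{i-1,\lambda}^{\,n-a_i}-U_{i-1}^{\,n-a_i}\big)(y)\,dy.\tag{6}$$

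Next, subtract the logarithmic equation at $x$ from the one at $x^*$, and use $|x^*-y|=\lambda T/|x|$:
$$\log\frac{U_{0,\lambda}(x)}{U_0(x)}=\kappa\log\frac\lambda{|x|}-c_0\int_{\mathbb R^n}\log\frac T{|x-y|}\,U_k^n(y)\,dy.$$
Under $y\mapsto y^*$ the kernel changes sign, and $U_k^n\,dy$ becomes $U_{k,\lambda}^n\,dy$. So
$$\log\frac{U_{0,\lambda}(x)}{U_0(x)}=\kappa\log\frac\lambda{|x|}+c_0\int_{B_\lambda}\log\frac T{|x-y|}\,\big(U_{k,\lambda}^n-U_k^n\big)(y)\,dy.\tag{7}$$
All these integrals converge absolutely. For $0<|x|<\lambda$, the kernels in (6) and (7) are strictly positive.

**Step 2: the set where comparison fails is empty or large.** On $B_\lambda\setminus\{0\}$ define
$$d_i=\Big(1-\frac{U_{i,\lambda}}{U_i}\Big)_+,\qquad d=\max_{0\le i\le k}d_i,\qquad E_\lambda=\{d>0\}.$$
We have $0\le d\le1$, however the $U_i$ behave at infinity. This is why no asymptotic estimate is needed.

For every $t>0$, elementary calculus gives
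$$\min(1,t)\,d_i\le\Big(1-\frac{U_{i,\lambda}^t}{U_i^t}\Big)_+\le\max(1,t)\,d_i,\qquad d_0\le\Big(\log\frac{U_0}{U_{0,\lambda}}\Big)_+.$$
Fix $M>0$ and let $\lambda\le M$. On $B_M$ all the $U_i$ are bounded, and $U_1,\dots,U_k$ are bounded away from zero. The kernels in (6) and (7) are at most $C|x-y|^{-\sigma}$, where $\sigma=2\max_i a_i\in(0,n)$. Taking negative parts in (6) and (7), and using $\kappa\ge0$, we obtain
$$d(x)\le C\int_{E_\lambda}\frac{d(y)}{|x-y|^\sigma}\,dy\le C'|E_\lambda|^{1-\sigma/n}\sup d.\tag{8}$$
The second inequality follows by splitting the integral at $|x-y|=|E_\lambda|^{1/n}$. The constants do not depend on $\lambda\le M$. Taking the supremum over $x$, we find $\delta_M>0$ such that
$$E_\lambda=\emptyset\quad\text{or}\quad|E_\lambda|\ge\delta_M\qquad(0<\lambda\le M).\tag{9}$$

**Step 3: the critical sphere.** By (9), $E_\lambda$ is empty for small $\lambda$. It is nonempty for large $\lambda$, because $E_\lambda=\emptyset$ implies
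$$\int_{B_\lambda}U_k^n\le\int_{B_\lambda}U_{k,\lambda}^n=\int_{\mathbb R^n\setminus B_\lambda}U_k^n,$$
and the right side tends to zero. Hence $\bar\lambda=\inf\{\lambda:E_\lambda\ne\emptyset\}$ is positive and finite. By continuity, $U_{i,\bar\lambda}\ge U_i$ on $B_{\bar\lambda}\setminus\{0\}$ for all $i$.

Choose $\lambda_j\downarrow\bar\lambda$ with $E_{\lambda_j}\ne\emptyset$. Suppose that all the inequalities $U_{i,\bar\lambda}\ge U_i$ were strict throughout the punctured ball. Then each $x$ with $|x|\ne\bar\lambda$ would lie in only finitely many $E_{\lambda_j}$. Dominated convergence would give $|E_{\lambda_j}|\to0$, contradicting (9). So $U_{i,\bar\lambda}(x)=U_i(x)$ for some $i$ and some $x$ with $0<|x|<\bar\lambda$.

At $\lambda=\bar\lambda$, the integrands in (6) and (7) and the term containing $\kappa$ are nonnegative. Equality for $U_i$ at one point therefore forces equality throughout the punctured ball for its predecessor, which is $U_{i-1}$ if $i\ge1$ and $U_k$ if $i=0$. Going around the cycle gives $U_{i,\bar\lambda}=U_i$ there for every $i$. By inversion, the same holds on $\mathbb R^n\setminus\{0\}$. Finally, (7) gives $\kappa=0$. ∎

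## 4. Proof of Theorem 2

**Step 1: $m\le2$.** Suppose that $m>2$. We invert the solution and show that Lemma 4 applies to the result.

Let $V_i(x)=|x|^{-2}U_i(x/|x|^2)$. These functions are positive and continuous away from $0$, they are $O(|x|^{-2})$ at infinity, and $c_0\int V_k^n=m$. By a change of variables they satisfy (1) for $x\ne0$. Since $|y^*|/|x^*-y^*|=|x|/|x-y|$, equation (2) becomes
$$\log V_0(x)=(m-2)\log|x|+c_0\int\log\frac1{|x-y|}\,V_k^n(y)\,dy+b.\tag{10}$$

Given $t\ge1$, choose $\varepsilon\in(0,1)$ so small that $\theta:=tc_0\int_{B_\varepsilon}V_k^n<n$. Let $\nu$ be the probability measure on $B_\varepsilon$ proportional to $V_k^n\,dy$. For $0<|x|<\varepsilon/2$, the first term on the right of (10) is negative, and the contribution of $|y|\ge\varepsilon$ is bounded above. By Jensen's inequality,
$$V_0^t(x)\le C\exp\Big(\int\log\big(|x-y|^{-\theta}\big)\,d\nu(y)\Big)\le C\int|x-y|^{-\theta}\,d\nu(y).$$
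The right side is integrable over $B_{\varepsilon/2}$, since $\theta<n$. Thus $V_0\in L^t_{\rm loc}(\mathbb R^n)$ for every finite $t$.

Since $2(n-a_1)>n$, it follows that $V_0^{\,n-a_1}\in L^t(\mathbb R^n)$ for all $1\le t<\infty$. The kernel $|x|^{-2a_1}$ lies in $L^\tau+L^\infty$ for some $\tau>1$, and convolutions of functions in conjugate Lebesgue spaces are continuous. So (1) extends $V_1$ to a positive continuous function on $\mathbb R^n$. The same argument applies in turn to $V_2,\dots,V_k$.

Now the integral in (10) is continuous on $\mathbb R^n$, so $V_0$ extends continuously with $V_0(0)=0$. Also $\int|\log|y||\,V_k^n\,dy<\infty$, so (10) is equation (2) with a new constant $b$ and the extra term $(m-2)\log|x|$. Lemma 4 therefore applies to the $V_i$ with $\beta=m-2$. But then $\kappa=m-2>0$, contradicting its conclusion.

**Step 2: inversion symmetry about every point.** Since $m\le2$, Lemma 4 applies to the $U_i$ with $\beta=0$, and it gives $m=2$.

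It also applies to every translate $U_i(\cdot+\xi)$. Indeed, subtracting from (2) its value at $\xi$ shows that translation changes only the constant $b$. So for every $\xi\in\mathbb R^n$ there is $\lambda(\xi)>0$ such that
$$|y-\xi|^2\,U_i(y)=\lambda(\xi)^2\,U_i(I_\xi y),\qquad I_\xi y=\xi+\lambda(\xi)^2\frac{y-\xi}{|y-\xi|^2},\tag{11}$$
for all $i$ and all $y\ne\xi$. Letting $|y|\to\infty$ shows that $A_i=\lim_{|y|\to\infty}|y|^2U_i(y)$ exists, and that
$$A_i=\lambda(\xi)^2\,U_i(\xi)\qquad\text{for every }\xi.\tag{12}$$

**Step 3: $\lambda(\xi)^2$ is a second moment.** By (11), the measure $U_k^n\,dy$ is invariant under $I_\xi$. Integrating (11) with $i=k$ against this measure gives
$$\int|y-\xi|^2\,U_k^{n+1}(y)\,dy=\lambda(\xi)^2\int U_k^{n+1}(y)\,dy.$$
Both integrals are finite, because $U_k=O(|y|^{-2})$. Let $x_0$ be the mean and $r^2>0$ the variance of the probability measure proportional to $U_k^{n+1}dy$. The last identity says that
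$$\lambda(\xi)^2=r^2+|\xi-x_0|^2.$$
By (12), $U_i(\xi)=A_i/(r^2+|\xi-x_0|^2)$. ∎

## 5. Proof of Theorem 1

Apply Theorem 2 to the functions (5), and put $\mu=1/r$. Then
$$g=A\omega,\qquad f=B\omega^a,\qquad e^{pw}=D\omega^{5/2}$$
for positive constants $A,B,D$. To find them, use the standard identities
$$L_1\omega^{\frac{n-1}2}=\frac{n-1}2\,\omega^{\frac{n+1}2},\qquad L_2\,\omega^{\frac{n-2}2}=\frac{n(n-2)}4\,\omega^{\frac{n+2}2},\qquad L_n\log\omega=(n-1)!\,\omega^n.$$
The equations for $w$, $g$ and $f$ become, in that order,
$$A^3=\frac5p,\qquad B^4=A,\qquad D=\frac34B\qquad\text{for (S3)},$$
$$A^4=\frac{15}p,\qquad B^2=2A,\qquad D=\frac32B\qquad\text{for (S4)}.$$
These give the stated formulas, and they also show that those formulas define solutions. The six integrals follow from
$$\int_{\mathbb R^n}\omega^t\,dx=2^t\mu^{t-n}\pi^{n/2}\,\frac{\Gamma(t-n/2)}{\Gamma(t)}\qquad(t>n/2).\qquad∎$$

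## References

[BN] H. Berestycki and L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.

[BM] H. Brezis and F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991), 1223–1253.

[CDH] Y. Chen, W. Dai and B. Huang, *Mixed order conformally invariant system with exponential growth and nonlocal nonlinear terms in critical dimensions*, arXiv:2603.10404.

[CLO] W. Chen, C. Li and B. Ou, *Classification of solutions for an integral equation*, Comm. Pure Appl. Math. 59 (2006), 330–343.

[DDZ] W. Dai, L. Duan and R. Zhang, *Classification of solutions to 3-D and 4-D mixed order conformally invariant systems with critical and exponential growth*, arXiv:2401.03994.

[DQ] W. Dai and G. Qin, *Classification of solutions to conformally invariant systems with mixed order and exponentially increasing or nonlocal nonlinearity*, arXiv:2108.07166.

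[FL] R. L. Frank and E. H. Lieb, *Inversion positivity and the sharp Hardy–Littlewood–Sobolev inequality*, Calc. Var. Partial Differential Equations 39 (2010), 85–99.

[GP] Y. Guo and S. Peng, *Classification of solutions to mixed order conformally invariant systems in $\mathbb R^2$*, J. Geom. Anal. 32 (2022), article 178.

[HN] G. Huang and Y. Niu, *Classification of solutions for some mixed order elliptic system*, arXiv:2211.13881.

[L] Y. Y. Li, *Remark on some conformally invariant integral equations: the method of moving spheres*, J. Eur. Math. Soc. 6 (2004), 153–180.

[LZ] Y. Y. Li and M. Zhu, *Uniqueness theorems through the method of moving spheres*, Duke Math. J. 80 (1995), 383–417.

[S] L. Silvestre, *Regularity of the obstacle problem for a fractional power of the Laplace operator*, Comm. Pure Appl. Math. 60 (2007), 67–112.

[Y] X. Yu, *Classification of solutions for some elliptic system*, Calc. Var. Partial Differential Equations 61 (2022), article 151.
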